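# Hard level repulsion and power-law delocalization in the truncated Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing a band of left-moving plane waves from the 1-D Anderson model leaves a net current that no potential can change. We prove that this current constrains both the eigenstates and the level spacings. For every bounded potential, random or not, the mean participation entropy on $N$ sites grows at least as $c\ln N$. For random potentials of any strength, unfolded spacings below $2\pi|j(E)|$ disappear as $N\to\infty$, where $j$ is the current per unit energy. This hard gap obeys a disorder-independent sum rule and bounds the information dimension from below.

## I. Introduction

In one dimension, independent on-site disorder localizes every eigenstate of the nearest-neighbour chain [1,2]. Quantum Hall edges escape this fate because they carry a quantized chiral current [3].

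Krishna and Bhatt [4] interpolated between the two situations by projecting out a fraction $F$ of the left-moving states of the Anderson chain. They diagonalized systems of up to 8192 sites. At small disorder they found extended states below a cut-off energy $E_c$. Above it they found a saturating inverse participation ratio (IPR) and nearly Poissonian spacings. At large disorder the states looked critical. The spacing ratio then suggested GUE statistics for $F=1/4$. For $F=1$ the spacing distribution had an unexplained gap, which they thought might close at still larger disorder.

The projection generates $1/r$ hopping, the marginal case for localization [5]. Rigorous results for power-law band matrices with independent entries [6], or for faster decaying hopping [7], do not cover it. Edge-state theorems [3] do not apply either, because the current per unit energy is not quantized here. In momentum space the disorder is a Toeplitz matrix, and numerical and heuristic work indicates intermediate statistics for such matrices [8]. Hard gaps are known for certain Lax matrices [9]. The closest theorem is that of Gérard and Kappeler [10]: a semi-infinite Toeplitz matrix plus $\mathrm{diag}(0,1,2,\dots)$ has all spacings at least 1. Their shift argument uses a uniformly positive velocity, whereas ours vanishes or changes sign.

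We treat the model of Ref. [4] analytically, for all $0<F\le1$ and all disorder strengths $W>0$. The main results are these.

1. The mean information dimension is positive for *every* bounded potential (Theorem 1).
2. The limiting spacing distribution vanishes below $s_0(E)=2\pi|j(E)|$, and $\int s_0\,dE\ge2E_c$. For $F=1$ the gap is open at almost every energy with positive density of states, so it never closes (Theorem 2).
3. The information dimension is at least $2-1/s_0$. For $F=1$, nearly all the weight of nearly all eigenstates is spread over a power of $N$ sites (Theorem 3).

We also find that the mean IPR tends to zero, so its saturation above $E_c$ is a finite-size effect.

Section II defines the model. Section III proves the entropy bound, and Section IV treats the infinite chain. Sections V and VI deal with spacings and with the information dimension. Section VII compares with the numerics of Ref. [4], and Section VIII concludes. Two proofs are given in appendices.

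## II. The model

On a ring of $N$ sites, let $T(k)=-2\cos k$ be the kinetic energy and $v(k)=2\sin k$ the velocity. Let $P$ project onto the $M$ consecutive lattice momenta in the arc
$$\mathcal K=[-(1-F)\pi/2,\ (3-F)\pi/2].$$
At the two ends of the arc, $T=\mp E_c$ with $E_c=2\sin(\pi F/2)$. Put $e_x=P|x\rangle$, so that $\sum_x|e_x\rangle\langle e_x|=1$ on the range of $P$. The Hamiltonian on that space is
$$H=T+\sum_xV_x|e_x\rangle\langle e_x|. \tag{1}$$
With the momenta ordered along the arc, the second term is a Toeplitz matrix. Except in Section III, the $V_x$ are independent and uniform on $[-W/2,W/2]$.

Let $E_1\le\dots\le E_M$ be the eigenvalues and $\psi_n$ the eigenstates. Define
$$w_{nx}=|\psi_n(x)|^2,\qquad S_n=-\sum_xw_{nx}\ln w_{nx},\qquad J_n=\langle\psi_n,v\psi_n\rangle .$$
The current $J_n$ is twice the one used in Ref. [4].

Equation (1) also defines a bounded operator on the infinite chain. There $\tau(X)=\mathbb E\langle e_0,Xe_0\rangle$ is a trace on translation-covariant operators. The finite-ring kernels of $P$, $PT$, $Pv$ and their squares are Riemann sums, so these operators, and $H$, converge strongly. Hence $N^{-1}\mathbb E\operatorname{Tr}$ converges to $\tau$ on products of $v$ and continuous functions of $H$.

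Write $G=(H-z)^{-1}$ with $z=E+i\eta$, and let $\mu$ be the spectral measure of $e_0$. The function $g=\langle e_0,Ge_0\rangle$ equals $1/(V_0-\Gamma(z))$, with $\Gamma$ independent of $V_0$. This gives the spectral averaging bound [11], in finite and infinite volume:
$$\mathbb E_{V_0}\,\mu(dE)\le dE/W. \tag{2}$$
We may therefore define densities $\rho\le1/W$ and $|j|\le2\rho$ by
$$\int f\rho\,dE=\tau(f(H)),\qquad \int fj\,dE=\tau(f(H)v).$$
By (2), the finite-ring averages converge to these integrals for all bounded measurable $f$. Set $u=j/\rho$, with $u=0$ where $\rho=0$, and $s_0=2\pi|j|$. The total current does not depend on the potential:
$$2\pi\int j\,dE=\int_{\mathcal K}v\,dk=2E_c. \tag{3}$$
Finally, the information dimension in a bounded open interval $I$ with $\int_I\rho>0$ is
$$D_1(I)=\liminf_{N\to\infty}\frac{\mathbb E\sum_{E_n\in I}S_n}{N\ln N\int_I\rho}.$$
Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert–Schmidt norms.

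## III. Entropy of eigenstates in an arbitrary potential

**Theorem 1.** *Let $I$ be a bounded open interval. Let $f$ be continuous, with $|f|\le1$ and compact support in $I$. For any real potential, put $\beta=N^{-1}|\sum_nf(E_n)J_n|$. Then*
$$\frac1{N\ln N}\sum_{E_n\in I}S_n\ \ge\ \frac{\beta^4}{[80(|I|+5)]^2}-o(1),$$
*where $o(1)\to0$ as $N\to\infty$, uniformly in the potential. In particular, whenever all $|V_x|\le W/2$,*
$$\frac1{N\ln N}\sum_nS_n\ \ge\ \frac{(E_c/\pi)^4}{[80(W+9)]^2}-o(1).$$

For random potentials, Jensen's inequality gives $D_1(I)>0$ unless $j$ vanishes almost everywhere in $I$.

The proof compares the outgoing wave $Ge_x$ with the incoming wave $G^*e_x$. Each scale $\eta$ at which they differ contributes entropy, and a current forces them to differ at every scale. Define
$$h_x=\frac\eta\pi\|Ge_x\|^2,\qquad \zeta_x=\frac{\langle G^*e_x,Ge_x\rangle}{\|Ge_x\|^2},\qquad \delta_x=\sqrt{1-|\zeta_x|^2}.$$
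We also use
$$p_n=\frac{\eta}{\pi|E_n-z|^2},\qquad \tilde p_n=\frac{2\eta^3}{\pi|E_n-z|^4}\le2p_n,\qquad \omega_n=\frac{E_n-\bar z}{E_n-z}.$$
Both kernels have unit integral over $E$. Moreover $h_x=\sum_nw_{nx}p_n$ and $h_x\zeta_x=\sum_nw_{nx}p_n\omega_n$.

The first lemma is a Poisson-kernel analogue of de Bruijn's relation between entropy and Fisher information [12].

**Lemma 1.** *For all $n$ and $x$,*
$$\ln\frac1{w_{nx}}\ \ge\ \int_0^\infty\frac{d\eta}\eta\int p_n|\omega_n-\zeta_x|^2\,dE. \tag{4}$$

*Proof.* Let $\Phi(\eta)=\int p_n\ln[Mp_n/(Nh_x)]\,dE$. This is a relative entropy, and $h_x\ge w_{nx}p_n$, so $0\le\Phi\le\ln(1/w_{nx})$.

Both $p_n$ and $h_x$ are harmonic in $(E,\eta)$. The Laplacian of the integrand is therefore $p_n|\nabla\ln p_n-\nabla\ln h_x|^2$. The operator $\eta(\partial_\eta+i\partial_E)$ sends $\ln p_n$ to $\omega_n$ and $\ln h_x$ to $\zeta_x$. The $\partial_E^2$ term integrates to zero, so
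$$\Phi''=\eta^{-2}\int p_n|\omega_n-\zeta_x|^2dE .$$
Being bounded and convex, $\Phi$ is nonincreasing. Hence $\int_a^b(\eta-a)\Phi''d\eta\le\Phi(a)$. Let $b\to\infty$ and $a\to0$. ∎

Call $\eta$ *admissible* if $N^{-1}\ln N\le\eta\le1/\ln N$. This range has logarithmic length $(1+o(1))\ln N$.

Restrict (4) to admissible $\eta$ and to $E$ in a compact set $I'\subset I$. Multiply by $w_{nx}$ and sum, using $\sum_nw_{nx}p_n|\omega_n-\zeta_x|^2=h_x\delta_x^2$. States outside $I$ have $\int_{I'}p_n\,dE=O(\eta)$, so
$$\sum_{E_n\in I}S_n\ \ge\ \int_{\rm adm}\frac{d\eta}{\eta}\int_{I'}\sum_xh_x\delta_x^2\,dE-o(N). \tag{5}$$

Next define a local current
$$c_x=\frac{2\eta^3}{\pi}\langle G^*e_x,|G|^2vG^*e_x\rangle,\qquad\text{so that}\qquad\sum_xc_x=\sum_nJ_n\tilde p_n .$$
The following estimate uses the low displacement rank of Toeplitz matrices [13].

**Lemma 2.** *Let $0<a\le1/4$ and $2\pi/(aN)\le\eta\le1$. For any set $\mathcal B$ of sites,*
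$$\sum_{x\in\mathcal B}|c_x|\ \le\ \frac{10}a\sum_{x\in\mathcal B}h_x\delta_x+a\Big(2N+10\sum_xh_x\Big). \tag{6}$$

*Proof.* Choose an integer $m$ such that $q=2\pi m/N$ lies in $[a\eta/2,a\eta]$. Put $\Delta=T(k+q)-T(k)$ and $\tilde G=(H+\Delta-z)^{-1}$. Then $\|\Delta\|\le2q\le\eta/2$ and $\|\Delta-qv\|\le q^2$.

Choose phases $b_x$ with $b_xc_x=|c_x|$, and set
$$B=\sum_{x\in\mathcal B}b_x|e_x\rangle\langle e_x|,\qquad B_q=\sum_{x\in\mathcal B}b_xe^{iqx}|e_x\rangle\langle e_x|.$$
Both have norm at most 1. Write $\mathcal D(B)=GBG^*-G^*BG$. For a single site,
$$\|\mathcal D(|e_x\rangle\langle e_x|)\|_1=2\|Ge_x\|^2\delta_x.$$
So $\mathcal D(B)$ and $\mathcal D(B_q)$ have trace norm at most $2Y$, where $Y=\sum_{\mathcal B}\|Ge_x\|^2\delta_x$.

Let $U$ be the cyclic shift $(U\psi)_r=\psi_{r+m}$ of the $M$ momentum components. By the Toeplitz property, $UHU^*$ equals $H+\Delta$ outside the last $m$ rows and columns. Thus $UGU^*-\tilde G$ has rank at most $2m$. Also $UB_q$ equals $B$ outside the last $m$ rows. Up to a matrix of rank at most $6m$, therefore, $U\mathcal D(B_q)$ equals
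$$\tilde GBG^*-\tilde G^*BG=(1-\tilde G\Delta)\mathcal D(B)-iX,\qquad X=2\eta|\tilde G|^2\Delta G^*BG .$$
Here we used $\tilde G=(1-\tilde G\Delta)G$ and $\tilde G^*=(1-\tilde G^*\Delta)G^*$.

It follows that $X=X_1+X_2$, with $\|X_1\|_1\le5Y$ and $\operatorname{rank}X_2\le6m$. If $\Pi$ projects onto the range of $X_2$, then $X=\Pi X+(1-\Pi)X_1$. Since $\|X\|\le4q/\eta^3$,
$$|\operatorname{Tr}X|\le5Y+24mq/\eta^3 .$$
We have $\||\tilde G|^2-|G|^2\|\le2q/\eta^3$. Replacing $|\tilde G|^2\Delta$ by $q|G|^2v$ therefore changes $\operatorname{Tr}X$ by at most $10q^2\eta^{-2}\operatorname{Tr}|G|^2$. The new trace is $\pi q\eta^{-2}\sum_{\mathcal B}|c_x|$. Multiplying by $\eta^2/(\pi q)$ gives (6). ∎

*Proof of Theorem 1.* By uniform continuity of $f$, for admissible $\eta$,
$$N^{-1}\Big|\int f\sum_xc_x\,dE\Big|\ge\beta',\qquad \beta'=\beta-o(1).$$
Let $\Sigma=N^{-1}\int_{\operatorname{supp}f}\sum_xh_x\delta_x^2\,dE$. Since $\int\sum_xh_x\,dE\le N$, Lemma 2 and the Cauchy–Schwarz inequality give
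$$\beta'\le(10/a)\sqrt\Sigma+2a(|I|+5).$$
Take $a=\beta'/[4(|I|+5)]\le1/10$. If $a<2\pi/\ln N$, the claim is trivial. Otherwise Lemma 2 applies, and $\sqrt\Sigma\ge\beta'^2/[80(|I|+5)]$. Insert this in (5).

For the last statement, take $f=1$ on $[-2-W/2,\,2+W/2]$, so that $\beta\to E_c/\pi$. Then let $I$ shrink to that interval. ∎

We record one more consequence of (6). Take $\mathcal B=\{x:\delta_x<\epsilon\}$ and $a=\sqrt\epsilon\le1/4$. In the range of $\eta$ allowed by Lemma 2,
$$\frac1N\int_I\sum_x|c_x|\,\mathbf 1_{\delta_x<\epsilon}\,dE\le(2|I|+20)\sqrt\epsilon. \tag{7}$$

## IV. Eigenstate currents in the thermodynamic limit

From now on the potential is random.

**Proposition 1.** *Almost surely, $H$ on the infinite chain has no eigenvalues. Moreover, $N^{-1}\mathbb E\sum_{n,x}w_{nx}^2\to0$.*

*Proof.* We first show that bound states would carry no current, as is familiar for short-range hopping [14]. Let $I$ contain the spectrum. Average (7) and let $N\to\infty$ at fixed $\eta$. Fatou's lemma gives
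$$\mathbb E\int_I|c_0|\mathbf 1_{\delta_0<\epsilon}\,dE\le C\sqrt\epsilon .$$

Let $E_*$ be an atom of $\mu$, with eigenprojection $\Pi$. At $z=E_*+\eta(\xi+i)$ we have $(E_*-z)G\to\Pi$ strongly as $\eta\to0$. Consequently $\delta_0\to0$ and
$$\eta c_0\to\frac{2\langle\Pi e_0,v\Pi e_0\rangle}{\pi(1+\xi^2)^2}.$$
A second use of Fatou's lemma gives $\mathbb E\sum_{E_*}|\langle\Pi e_0,v\Pi e_0\rangle|\le C\sqrt\epsilon$. Since $\epsilon$ is arbitrary, all these terms vanish almost surely.

Now fix $V_x$ for $x\ne0$. The vector $Ge_0/g$ does not depend on $V_0$. Neither does the analytic function
$$\chi(z)=\langle e_0,GvGe_0\rangle/g^2 .$$
By the previous step, $\chi$ has nontangential limit zero at every atom of $\mu$, for almost every $V_0$. But $\chi(i\infty)=E_c/(\pi\|e_0\|^4)\ne0$.

By the Lusin–Privalov theorem [15], a nonzero analytic function has nontangential limit zero only on a Lebesgue null set. This set is independent of $V_0$, so by (2) it almost surely has $\mu$-measure zero. Thus $\mu$ has no atoms. The same holds for every $e_x$, and these vectors span the space.

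Finally, the mean IPR is at most the expected mass that the finite-ring measure $\mu\otimes\mu$ gives to the diagonal. This tends to zero by weak convergence, because the diagonal is closed. ∎

Let $v_L=L^{-1}\int_0^Le^{iHt}ve^{-iHt}dt$ be the time-averaged velocity.

**Proposition 2.** *On the infinite chain, $\tau[(v_L-u(H))^2]\to0$ as $L\to\infty$.*

The proof is in Appendix A. It follows that for each $\epsilon>0$ there are a time $L$ and a continuous, compactly supported $f$ such that
$$\int|f-u|\rho\,dE\le\epsilon,\qquad \lim_{N\to\infty}N^{-1}\mathbb E\|v_L-f(H)\|_2^2\le\epsilon^2. \tag{8}$$
The operators $v$ and $v_L$ have the same expectation in each eigenstate. The currents therefore become a deterministic function of energy:
$$N^{-1}\mathbb E\sum_n|J_n-u(E_n)|\to0. \tag{9}$$

We also need a resolvent version. For bounded $I$, uniformly in admissible $\eta$,
$$\frac\eta{\pi N}\,\mathbb E\int_I\|G\,(v-u(E))\,G\|_1\,dE\to0. \tag{10}$$
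To prove it, split $v-u(E)$ into four terms.

- The term $v-v_L$ is a commutator $[H,R]$ with $\|R\|\le L$. Since $G[H,R]G=RG-GR$, it contributes $O(L\eta\ln\eta^{-1})$.
- The term $v_L-f(H)$ contributes at most $\epsilon+o(1)$. Indeed, the singular value decomposition gives $(\eta/\pi)\int\|GXG\|_1dE\le\|X\|_1\le\sqrt N\|X\|_2$.
- The term $f(H)-f(E)$ contributes $o(1)$ by uniform continuity.
- The term $f(E)-u(E)$ contributes at most $\epsilon+o(1)$, because $\mathbb Eh_0\le1/W$ converges weakly to $\rho$.

Either $G$ in (10) may be replaced by $G^*$, which differs from it by a unitary factor.

## V. The gap in the eigenvalue spacings

The unfolded spacings are $s_n=N\rho(E_n)(E_{n+1}-E_n)$.

**Theorem 2.** *For all $0<F\le1$, $W>0$ and $\epsilon>0$,*
$$N^{-1}\,\mathbb E\,\#\{n:\ s_n<s_0(E_n)-\epsilon\}\to0,\qquad\text{and}\qquad\int s_0\,dE\ge2E_c .$$
*For $F=1$ the integral equals 4, and $s_0\ge c_W\rho^5$ almost everywhere, with $c_W>0$ depending only on $W$.*

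*Proof.* We begin with a finite-matrix form of the shift argument of Ref. [10]. Let $H^-$ and $H^+$ be obtained from $H$ by deleting its last and its first momentum, respectively. With $q=2\pi/N$, the Toeplitz property gives exactly
$$H^+=H^-+\Delta,\qquad \Delta=T(k+q)-T(k). \tag{11}$$
Let $\nu_n(\lambda)$ be the ordered eigenvalues of $H^-+\lambda\Delta$ for $0\le\lambda\le1$, and let $J_n(\lambda)$ be their currents. By Cauchy interlacing, both $\nu_n(0)$ and $\nu_n(1)$ lie in $[E_n,E_{n+1}]$. The Hellmann–Feynman formula then gives
$$N(E_{n+1}-E_n)\ \ge\ 2\pi\Big|\int_0^1J_n(\lambda)\,d\lambda\Big|-\frac{4\pi^2}{N}. \tag{12}$$

Padded with zeros, $H^-+\lambda\Delta$ differs from $H$ by a bounded matrix of rank two plus a matrix of norm $O(1/N)$. Hence (8) holds for it too, uniformly in $\lambda$, and
$$N^{-1}\mathbb E\sum_n|J_n(\lambda)-f(\nu_n(\lambda))|\le\epsilon+o(1).$$
Furthermore $|\nu_n(\lambda)-E_n|\le E_{n+1}-E_n+2q$, and the sum of these bounds is $O(1)$. We may thus replace $f(\nu_n(\lambda))$ by $f(E_n)$, and then by $u(E_n)$ at a further cost $\epsilon$. As $\epsilon$ is arbitrary,
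$$N^{-1}\mathbb E\sum_n\Big|\int_0^1J_n(\lambda)\,d\lambda-u(E_n)\Big|\to0 .$$
Multiply (12) by $\rho(E_n)\le1/W$ and apply Markov's inequality. This proves the first claim.

The sum rule follows from (3). For $F=1$ we have $v\ge0$, hence $j\ge0$, which gives equality. The pointwise bound is proved in Appendix B. ∎

The Poisson and Wigner–Dyson laws give positive probability to every interval $(0,s)$. Theorem 2 excludes them wherever $j\ne0$.

## VI. Information dimension

Let $Q_n(\gamma)=\sum_xw_{nx}\mathbf 1_{w_{nx}\ge N^{-\gamma}}$ be the weight of $\psi_n$ on its heavy sites. If $Q_n(\gamma)$ is small, then no set of $o(N^\gamma)$ sites holds an appreciable part of $\psi_n$.

**Theorem 3.** *Let $0<F\le1$ and $W>0$.*

*(a) We have $s_0\le1$ almost everywhere, and*
$$D_1(I)\int_I\rho\,dE\ \ge\ \int_I\rho\,\big(2-1/s_0\big)_+\,dE .$$

*(b) For $\gamma>0$,*
$$\limsup_{N\to\infty}N^{-1}\mathbb E\sum_n|u(E_n)|\,Q_n(\gamma)\le C_W\,\gamma^{1/9}.$$
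*For $F=1$, it follows that $\lim_{\gamma\to0}\limsup_NN^{-1}\mathbb E\sum_nQ_n(\gamma)=0$.*

*Proof of (a).* Let $G^\pm=(H^\pm-z)^{-1}$. Subscripts $1$ and $M$ refer to the two end momenta, and $x$ refers to $e_x$. Let $e_x^-$ consist of the first $M-1$ components of $e_x$. The last $M-1$ components form $e^{-iqx}e_x^-$. Since $G^--G^+=G^+\Delta G^-$, the Schur complement formula gives
$$\langle e_x^-,G^+\Delta G^-e_x^-\rangle=\frac{G_{x1}G_{1x}}{G_{11}}-\frac{G_{xM}G_{Mx}}{G_{MM}}.$$
Put $\alpha_r=\arg G_{rr}\in(0,\pi)$. By Cauchy–Schwarz, $\sum_x|G_{xr}G_{rx}|\le\operatorname{Im}G_{rr}/\eta$. Therefore
$$\eta\sum_x|\langle e_x^-,G^+\Delta G^-e_x^-\rangle|\le\sin\alpha_1+\sin\alpha_M\le\pi-|\alpha_1-\alpha_M|. \tag{13}$$
Cramer's rule gives $G_{11}/G_{MM}=\det(H^+-z)/\det(H^--z)$. Taking logarithms, with the branch fixed at $z=i\infty$, we obtain
$$\alpha_1-\alpha_M=\operatorname{Im}\int_0^1\operatorname{Tr}\big[\Delta(H^-+\lambda\Delta-z)^{-1}\big]d\lambda. \tag{14}$$

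In (13) and (14), replace $\Delta$ by $qv$ and each resolvent by $G$. After integration over a bounded interval, the errors are of two kinds. Terms of second order in $q$ contribute $O(q^2N/\eta)$. The rank-one difference between $G^-$ and $G$ contributes $O(q/\eta)$. Both are $o(1)$ for admissible $\eta$.

The expectation of (14), integrated over any bounded interval $I'$, thus tends to $2\pi^2\int_{I'}j$. Using (10) on the left of (13), and dividing by $2\pi^2$, gives
$$\int_{I'}|u|\,\mathbb E\big[h_0|\zeta_0|\big]dE\le\frac{|I'|}{2\pi}-\Big|\int_{I'}j\,dE\Big|+o(1).$$

Average $\mathbb E[h_0|\zeta_0|]$ over admissible $\eta$ with weight $d\eta/\eta$. The result is bounded by $1/W$. Let $\theta\le\rho$ be a weak-* limit of it, along a sequence of sizes realizing $D_1(I)$. Lebesgue differentiation gives
$$2\pi|u|\theta\le1-s_0\quad\text{almost everywhere}.$$
Hence $s_0\le1$ and $s_0\theta\le\rho(1-s_0)$. Since $\delta_x^2\ge1-|\zeta_x|$, Eq. (5) gives $D_1(I)\int_I\rho\ge\int_I(\rho-\theta)$. This proves (a).

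*Proof of (b).* It suffices to treat small $\gamma$. By (10), we may replace $c_x$ in (7) by $u(E)\sum_nw_{nx}\tilde p_n$. For admissible $\eta$ this yields
$$N^{-1}\mathbb E\sum_{n,x}w_{nx}\int|u|\,\tilde p_n\mathbf 1_{\delta_x<\epsilon}\,dE\le C\sqrt\epsilon+o(1).$$
Where $\delta_x\ge\epsilon$, we have $|\omega_n-\zeta_x|\ge1-|\zeta_x|\ge\epsilon^2/2$. If $w_{nx}\ge N^{-\gamma}$, Lemma 1 therefore bounds the logarithmic $\eta$-average of $\int\tilde p_n\mathbf 1_{\delta_x\ge\epsilon}dE$ by $8\gamma/\epsilon^4+o(1)$.

Add the two contributions of the heavy pairs $(n,x)$, using $|u|\le2$. By (2) and the $L^1$ convergence of mollifications, $\int|u|\tilde p_n\,dE$ may be replaced on average by $|u(E_n)|$. The required upper limit is thus at most $C\sqrt\epsilon+16\gamma/\epsilon^4$. Take $\epsilon=\gamma^{2/9}$.

For $F=1$, Theorem 2 gives $u>0$ almost everywhere on $\{\rho>0\}$, and the last claim follows. ∎

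## VII. The small and large disorder regimes

For small $W$, expand $G$ around $G_0=(T-z)^{-1}$:
$$\tau(vG)=\tau(vG_0)+\frac{W^2}{12}\,\tau(G_0)\,\tau(vG_0^2)+O(W^3/\eta^4),\qquad \tau(vG_0^2)=\frac{E_c}{\pi(z^2-E_c^2)}.$$
Let $\rho_0$ be the density of states of the clean truncated band. For smooth $f$ with compact support avoiding $\pm E_c$ and $\pm2$, the Helffer–Sjöstrand formula [16] gives
$$2\pi\int fj\,dE=\int f\Big[\mathbf 1_{|E|<E_c}+\frac{W^2E_c\,\rho_0(E)}{6(E^2-E_c^2)}\Big]dE+O(W^3). \tag{15}$$

Suppose first that the closure of $I$ lies in $(-E_c,E_c)$. Together with $s_0\le1$, Eq. (15) gives $\int_I(1-s_0)\,dE=O(W^2)$. The gap is then almost a full mean spacing, which explains the rigid spectra of Ref. [4]. Since $1-(2-1/s_0)_+\le2(1-s_0)$ and $\rho\le1/W$, Theorem 3 gives
$$D_1(I)\ge1-O(W).$$

Suppose instead that $F<1$ and $I\subset(E_c,2)$. The bracket in (15) is now positive. Hence $D_1(I)>0$ for all sufficiently small $W$, in the region that appeared localized numerically. At $F=1/4$, $W=1$ and $E=1.5$, the leading term gives the estimate $s_0\approx0.018$. So small a gap would be hard to distinguish from Poisson statistics.

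At $W=16$ the spectrum lies in $[-10,10]$. For $F=1$, the mean of $s_0$ over this interval is exactly $0.2$, comparable to the gap of about $0.3$ reported in Ref. [4]. For $F=1/4$ the mean exceeds $0.076$, so the statistics cannot be GUE throughout the spectrum.

## VIII. Discussion and conclusions

Truncation fixes the total current, and disorder can only redistribute it in energy. Wherever current is present, levels keep a minimum distance and eigenstates acquire a positive information dimension. Strong disorder spreads the current over a band of width of order $W$. For $F=1$ this reduces the mean of $s_0$ to $4/(W+4)$, but the gap stays open.

Three questions are not settled here. We have not shown that $s_0$ is the exact edge of the spacing distribution. For $F<1$, we have not shown that $j\ne0$ at almost every energy in the spectrum. Equation (3) and $s_0\le1$ guarantee this on a set of measure at least $2E_c$, and Proposition 1 excludes localization everywhere. Finally, our bounds on $D_1$ are lower bounds with unoptimized constants, and a proof of multifractality would also need upper bounds.

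## Appendix A: The asymptotic velocity is a function of energy

We prove Proposition 2. By von Neumann's ergodic theorem in the norm $\tau(X^*X)^{1/2}$, the averages $v_L$ have a common limit $A$ as $L\to\pm\infty$. Along a subsequence, both limits are almost surely strong. The operator $A$ is covariant, satisfies $\|A\|\le2$, and commutes with $H$.

It suffices to show that $Ae_0=f(H)e_0$ for a nonrandom $f$. Covariance then gives $A=f(H)$. Since $A$ and $v$ have the same trace against functions of $H$, it follows that $f=u$.

*Step 1: $A$ preserves the cyclic subspace $\mathcal C$ of $e_0$.* This is a rank-one argument in the spirit of Refs. [11,17]. Fix $V_x$ for $x\neq0$, and let $H,H'$ correspond to two typical values $V_0\ne V_0'$. They share $\mathcal C$ and agree on $\mathcal C^\perp$.

By (2), $\mu$ gives no weight to the fixed null set carrying the singular spectrum on $\mathcal C^\perp$. The singular part of $\mathcal C$ is therefore a spectral subspace of $H$, and $A$ preserves it.

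For the absolutely continuous part we use rank-one scattering theory [18]. The wave operators $\Omega_\pm$ exist and are complete. The scattering operator $\Omega_+^*\Omega_-$ is the identity on $(\mathcal C^\perp)_{\rm ac}$. On $\mathcal C_{\rm ac}$ it multiplies by
$$\frac{1+(V_0'-V_0)\,\overline{g(E+i0)}}{1+(V_0'-V_0)\,g(E+i0)},$$
which differs from 1 because $\operatorname{Im}g>0$ there.

Averaging the velocity over positive or negative times gives $\Omega_\pm^*A'\Omega_\pm=A$ on the absolutely continuous subspace. So $A$ commutes with the scattering operator, and hence preserves $\mathcal C_{\rm ac}$. We conclude that $Ae_0=f_V(H)e_0$ for a bounded real function $f_V$, which may still be random.

*Step 2: approximate eigenvectors.* Sample $V$, then $E$ from the normalized measure $\mu$, and an independent standard Cauchy variable $\xi$. Put $z=E+\eta(\xi+i)$ and $\phi=Ge_0/\|Ge_0\|$.

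The relative Fatou theorem [19] states that the ratio of the Poisson integrals of $b\mu$ and $\mu$ tends nontangentially to $b(E)$, for $\mu$-almost every $E$. Applied to $b=f_V$ and $b=f_V^2$, it gives $\|(A-f_V(E))\phi\|\to0$ as $\eta\to0$. It also shows that the spectral measure of $\phi$ concentrates at $E$. By Proposition 1, $\phi\to0$ weakly.

Given $V$, the density of $\operatorname{Re}z$ is $h_0/\|e_0\|^2$. Cyclicity of $\tau$ then gives, for every $\eta$,
$$\mathbb E\|(A-v_L)\phi\|^2=\tau[(A-v_L)^2]/\|e_0\|^2 .$$
For a finite set $\Lambda\ni0$, let $v_L^\Lambda$ be $v_L$ computed with the potential set to zero on $\Lambda$. The difference $v_L-v_L^\Lambda$ is compact. Therefore
$$\|(v_L^\Lambda-f_V(E))\phi\|\to0\quad\text{in probability, as }\eta\to0\text{ and then }L\to\infty. \tag{A1}$$

*Step 3: a zero–one law.* Fix rationals $\alpha<\alpha'$, and put
$$Z=(v_L^\Lambda-\alpha)_+,\qquad Z'=(\alpha'-v_L^\Lambda)_+ .$$
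By (2), the law of $(E,V_{\ne0})$ restricted to the event $f_V(E)\le\alpha$ has a density with respect to $dE\,d\mathbb P$. Let $\mathcal A$ be the set where this density is positive. Define $\mathcal A'$ in the same way from the event $f_V(E)\ge\alpha'$.

The direction of $\phi$ does not depend on $V_0$. So (A1) implies that $\|Z\phi\|\to0$ in measure on $\mathcal A$, and $\|Z'\phi\|\to0$ in measure on $\mathcal A'$. The measure here is the product of $dE\,d\mathbb P$ with the law of $\xi$.

Suppose that the sections $\mathcal A_E$ and $\mathcal A'_E$ both have positive probability for a set of $E$ of positive measure. By reverse martingale convergence and Kolmogorov's zero–one law, their conditional probabilities given $V_{\Lambda^c}$ tend to these probabilities as $\Lambda\uparrow\mathbb Z$. We can thus fix $\Lambda$ and $\kappa>0$ so that both conditional probabilities exceed $2\kappa$ on a set of $(E,V_{\Lambda^c})$ of positive measure.

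For any $\epsilon>0$, there is then a choice of $L,\eta,\xi,E,V_{\Lambda^c}$ with the following property. Each of the inequalities $\|Z\phi\|\le\epsilon$ and $\|Z'\phi\|\le\epsilon$ holds on at least a fraction $\kappa$ of the cube of values $V_\Lambda$.

Multiplying $Ge_0$ by the nonvanishing perturbation determinant gives a vector $y(V_\Lambda)$ parallel to $\phi$. It is a polynomial of degree at most $|\Lambda|$. The Remez inequality [20] bounds the supremum of a polynomial on a cube by a constant times its supremum on any subset of relative measure $\kappa$. The constant depends only on $\kappa$, the degree and the dimension. Applied to $\|Zy\|^2$ and $\|Z'y\|^2$, it gives
$$\sup\|Zy\|+\sup\|Z'y\|\le C(\Lambda,\kappa)\,\epsilon\,\sup\|y\| .$$
For small $\epsilon$ this contradicts $Z+Z'\ge\alpha'-\alpha$. Hence the conditional law of $f_V(E)$ given $E$ is a point mass, as required. ∎

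## Appendix B: A lower bound on the current for $F=1$

The idea is that a state with small current is nearly 2-periodic, and a random potential scatters such a state.

Choose sequences $y_1,y_2$ whose Fourier transforms are smooth and compactly supported in $(0,\pi)$, with $y_i(0)=0$ and $y_i(l)=\delta_{il}$ for $l=1,2$. This is possible because $1,e^{ik},e^{2ik}$ are linearly independent on any interval. Define the $2\times2$ matrix
$$\mathcal M_{il}=\sum_{x\equiv l\ (\mathrm{mod}\ 2)}\overline{y_i(x)}\,V_x .$$
It is bounded and independent of $V_0$. Its determinant is $(V_1+a_1)(V_2+a_2)-a_3$, where the $a_i$ do not involve $V_1$ or $V_2$. Splitting according to whether $|V_2+a_2|\le\sqrt d$ gives $\mathbb P(|\det\mathcal M|\le d)\le4\sqrt d/W$. The least singular value $\sigma$ of $\mathcal M$ thus satisfies $\mathbb P(\sigma\le d)\le C\sqrt d$. Constants in this appendix depend only on $W$.

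For $\psi$ in the range of $P$, let $\tilde\psi$ be the 2-periodic sequence agreeing with $\psi$ at sites 0 and 1. The transforms of the $y_i$ vanish at $0$ and $\pi$, so $\langle y_i,(T-E)\tilde\psi\rangle=0$. Hence
$$\langle y_i,(H-E)\psi\rangle=\sum_l\mathcal M_{il}\tilde\psi(l)+\langle(T+V-E)y_i,\ \psi-\tilde\psi\rangle .$$
Since $|(v\psi)(x)|=|\psi(x+1)-\psi(x-1)|$, telescoping gives
$$|\psi(x)-\tilde\psi(x)|\le\sum_{|x'|\le|x|}|(v\psi)(x')|.$$
The $y_i$ decay rapidly. For $|E|\le2+W/2$ we therefore have
$$\sigma|\psi(0)|\le\sum_xr_x\big(|(v\psi)(x)|+|((H-E)\psi)(x)|\big),$$
with nonrandom summable weights $r_x$.

Let $I$ be a small interval centred at $E$. Square the last inequality, sum over an orthonormal basis of the range of $\mathbf 1_I(H)$, and average. Using $v^2\le2v$, we get
$$\mathbb E[\sigma^2\mu(I)]\le C\int_I\big(j+|I|^2\rho\big)\,dE .$$
Because $\sigma$ is independent of $V_0$, Eq. (2) bounds the left side below by $d^2\big(\int_I\rho-C'\sqrt d\,|I|\big)$. Shrinking $I$ gives
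$$Cj\ge d^2(\rho-C'\sqrt d)$$
at every Lebesgue point of $\rho$ and $j$, for all $d>0$. The choice $\sqrt d=\rho/(2C')$ yields $s_0\ge c_W\rho^5$. ∎
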